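# Random integrals of Lévy processes in Banach spaces and finite representability of $\ell_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurek's existence theorem for $\int_0^\infty t\,dY(\Lambda(t))$ is a Hilbert space result. One of its hypotheses is that a mixture $M^{(\lambda)}$ of dilations of a Lévy measure is again a Lévy measure. In Banach spaces he gave a scalar necessary condition for this and left its sufficiency open. We attach to $\lambda$ an explicit set of exponents $\Sigma(\lambda)$. Apart from one endpoint situation, the scalar condition is sufficient in $E$ exactly when $\Sigma(\lambda)$ contains neither $2$ nor any $p$ for which $\ell_p$ is finitely representable in $E$. In the endpoint situation both answers occur. The main step also extends the Maurey–Pisier stable type theorem to exponents $2<p<\infty$.

## 1. Introduction and results

Let $E\ne\{0\}$ be a real separable Banach space with closed unit ball $B$. Lévy measures and Poisson intensities on $E$ do not charge $0$. Let $\lambda\neq0$ be a Borel measure on $(0,\infty)$ with $\Lambda(t)=\lambda((t,\infty))<\infty$ for all $t>0$. For a measure $M$ on $E$ put
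$$M^{(\lambda)}(F)=\iint 1_F(tx)\,M(dx)\,\lambda(dt).$$

Let $Y$ be an $E$-valued Lévy process such that $Y(1)$ has Lévy–Khintchine triple $[\gamma,R,M]$, with truncation on $B$. With the sign convention of [J07, (16)], the integral $I_{u,v}=\int_{(u,v]}t\,dY(\Lambda(t))$, $0<u<v<\infty$, has triple $[\gamma_{u,v},\,c_{u,v}R,\,M^{(\lambda|_{(u,v]})}]$, where
$$c_{u,v}=\int_{(u,v]}t^2\lambda(dt),\qquad \gamma_{u,v}=\int_{(u,v]}t\Big(\gamma+\int x\,\big(1_B(tx)-1_B(x)\big)M(dx)\Big)\lambda(dt).$$
We say that *the integral exists* if $I_{u,v}$ converges in law as $u\downarrow0$ and $v\uparrow\infty$. Consider the conditions

- **(G)** $R=0$ or $\int t^2\lambda(dt)<\infty$;
- **(D)** $\gamma_{u,v}$ converges in norm as $u\downarrow0$, $v\uparrow\infty$;
- **(T)** $\int\Lambda(1/\|x\|)\,M(dx)<\infty$.

### Previously known results

**Existence of the integral.** In Hilbert space, Theorem 1 of [J07] gives existence under (G), an absolute-convergence form of (D), and the hypothesis that $M^{(\lambda)}$ is a Lévy measure. Sato [S] found the exact conditions in $\mathbb R^d$, where the drift need only converge as in (D). See also [BRT]. Jurek [J12, Proposition 4] states a Banach space version, which retains the hypothesis that $M^{(\lambda)}$ is a Lévy measure.

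**Checking that hypothesis.** Type and cotype give one-sided tests for Lévy measures [AG]. Characterizations are known in $\ell_p$ [Y], and in $L^p$ and UMD spaces [NR].

In every Banach space (T) is necessary, since it says that $M^{(\lambda)}(B^c)<\infty$. Jurek's other necessary conditions are that $M$ is a Lévy measure and that $\int\min(1,t^2)\lambda(dt)<\infty$ ([J90], as quoted in [J07, (8)]). He notes that the converse "is not completely settled". We say that **the tail test is valid for $(E,\lambda)$** if $M^{(\lambda)}$ is a Lévy measure for every Lévy measure $M$ satisfying (T).

**Geometry.** Maurey and Pisier [MP] characterized the spaces in which $\ell_p$ is not finitely representable: by stable type $p$ when $1\le p<2$, and by finite cotype when $p=\infty$. For $p$ between $2$ and the cotype index, Rosenthal-type inequalities are known obstructions, and they have been proved in particular spaces such as commutative and noncommutative $L_q$ [R70, JMST, D, NS].

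### New results

Recall that $\ell_p$ is *finitely representable* in $E$ if $E$ contains $(1+\varepsilon)$-isomorphic copies of $\ell_p^d$ for all $d$ and all $\varepsilon>0$. Put
$$S(E)=\{2\}\cup\{p\in[1,\infty]:\ \ell_p\text{ is finitely representable in }E\}.$$

Say that $(P_b)$ holds on an interval if $\Lambda>0$ there and, for some $C$, $\Lambda(s)\le C(t/s)^b\Lambda(t)$ for all $s\le t$ in the interval. With $\inf\emptyset=\infty$, define
$$\beta=\inf\{b>0:(P_b)\text{ holds on some }(0,t_0]\}.$$
If $\lambda$ has unbounded support, define also
$$\alpha_-=\sup\Big\{a\ge0:\int_1^\infty t^a\lambda(dt)<\infty\Big\},\qquad \alpha_+=\inf\{b>0:(P_b)\text{ holds on }[1,\infty)\}.$$
We have $\alpha_-\le\alpha_+$, because $(P_b)$ on $[1,\infty)$ gives $\Lambda(t)\ge ct^{-b}$. Put
$$\Sigma(\lambda)=[0,\beta]\cup[\alpha_-,\alpha_+]\subset[0,\infty],$$
omitting the second interval if $\lambda$ has bounded support.

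Call the pair $(E,\lambda)$ *borderline* if $S(E)\cap\Sigma(\lambda)=\{\alpha_-\}$ and
$$\beta<2\le\alpha_-<\infty,\qquad \int_1^\infty t^{\alpha_-}\lambda(dt)<\infty. \tag{1}$$

**Theorem 1.**

(a) *If $S(E)\cap\Sigma(\lambda)=\emptyset$, the tail test is valid. For every Lévy process $Y$ in $E$, the integral exists if and only if (G), (D) and (T) hold. Its triple is then $[\lim\gamma_{u,v},\,(\int t^2d\lambda)R,\,M^{(\lambda)}]$, with $\infty\cdot0=0$.*

(b) *If $S(E)\cap\Sigma(\lambda)\ne\emptyset$ and the pair is not borderline, the tail test fails. There is then a symmetric Lévy process satisfying (G), (D) and (T) for which the integral does not exist.*

(c) *For every $\lambda$ satisfying (1), there are borderline pairs $(E_1,\lambda)$ and $(E_2,\lambda)$ such that the tail test is valid for the first and fails for the second. If $\alpha_-=2$, one can take $S(E_1)=S(E_2)=\{2\}$.*

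We do not classify the borderline pairs. Part (c) shows that such a classification needs finer information than $S(E)$.

Below, $(\varepsilon_i)$ denotes independent random signs.

**Theorem 2.**

(a) *Let $2<a\le b<\infty$ and $[a,b]\cap S(E)=\emptyset$. There is $C$ such that, for all finite families $(x_i)$ in $E$ and all i.i.d. symmetric real random variables $(\xi_i)$,*
$$\mathbb E\Big\|\sum\xi_ix_i\Big\|\le C\Big(\|\xi_1\|_a\,\mathbb E\Big\|\sum\varepsilon_ix_i\Big\|+\|\xi_1\|_b\Big(\sum\|x_i\|^b\Big)^{1/b}\Big). \tag{2}$$
*Conversely, (2) implies $(a,b)\cap S(E)=\emptyset$.*

(b) *Let $2<p<\infty$, and let $(\theta_i)$ be i.i.d. symmetric with $\mathbb P(|\theta_1|>t)=t^{-p}$ for $t\ge1$. Then $\ell_p$ is not finitely representable in $E$ if and only if, for some $C$ and all finite families $(x_i)$,*
$$\mathbb E\Big\|\sum\theta_ix_i\Big\|\le C\Big(\mathbb E\Big\|\sum\varepsilon_ix_i\Big\|+\Big(\sum\|x_i\|^p\Big)^{1/p}\Big). \tag{3}$$

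Exponents below $\min S(E)$ or above $\max S(E)$ can be handled by classical type and cotype arguments, and I claim no novelty for sufficiency in those ranges. The main new step is Proposition 5. It treats every gap of $S(E)$ above $2$, without any lattice, UMD or type assumption. To my knowledge, the resulting classification in Theorem 1 and the characterizations in Theorem 2 are new.

## 2. Tools

Write $p_E=\min S(E)$ and $q_E=\max S(E)$. Let $D_c\nu$ be the image of $\nu$ under multiplication by $c$, and let $\mathcal M_0$ be the set of Lévy measures with bounded support. We use the following published facts.

**(F1)** [MP; LT, Chapter 9]. The set $S(E)$ is closed and contains $[p_E,2]$. The space $E$ has type $b$ for $1\le b<p_E$, and always type $1$. It has cotype $a$ for $a>q_E$. If $S(E)\neq[1,\infty]$, then $q_E<\infty$.

When $q_E<\infty$, the following two statements hold.

- A series of independent symmetric vectors with $L^1$-bounded partial sums converges a.s. This is the Hoffmann-Jørgensen–Kwapień theorem, since $c_0\not\subset E$.
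- If $(\zeta_i)$ are i.i.d. symmetric with all moments finite, then $\mathbb E\|\sum\zeta_ix_i\|\le C\,\mathbb E\|\sum\varepsilon_ix_i\|$, with $C$ independent of $(x_i)$.

**(F2)** [AG]. If $0<b<p_E$ and $\int\min(1,\|x\|^b)d\nu<\infty$, then $\nu$ is a Lévy measure. If $q_E<a<\infty$, every Lévy measure integrates $\min(1,\|x\|^a)$.

**(F3)** [Li, §5.4]. A measure $\nu$ is a Lévy measure if and only if $f\mapsto\exp\int(\cos f(x)-1)\nu(dx)$, $f\in E^*$, is the characteristic functional of an $E$-valued vector. We denote that vector by $X_\nu$. Lévy measures are finite outside neighbourhoods of $0$. Finite measures are Lévy measures, and so are finite sums, positive multiples, dilations and minorants of Lévy measures.

**(F4)** If $\nu\in\mathcal M_0$, then $X_\nu$ has all moments [dA]. Suppose that $\nu=\sum_k\nu_k$ has bounded support, with $\nu_k\in\mathcal M_0$, and take the $X_{\nu_k}$ independent. Then $\nu$ is a Lévy measure if and only if $\sum X_{\nu_k}$ converges a.s., if and only if this series converges in $L^1$. This follows from the Itô–Nisio theorem and Hoffmann-Jørgensen's integrability theorem [LT, Chapters 2 and 6].

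For $\nu\in\mathcal M_0$ put
$$N(\nu)=\mathbb E\|X_\nu\|,\qquad \sigma^2(\nu)=\sup_{\|f\|\le1}\int f^2d\nu .$$
If $\nu$ is finite, then $X_\nu$ has the law of $\sum\varepsilon_jx_j$, where $(x_j)$ is a Poisson process with intensity $\nu$. Jensen's inequality and the triangle inequality show that $N$ is increasing and subadditive. Also $N(s\nu)\le\lceil s\rceil N(\nu)$ and $N(D_c\nu)=cN(\nu)$ for $s,c>0$.

If $h$ is a measure of finite mass $m$ on $[u,v]\cap(0,\infty)$, where $0\le u\le v<\infty$, then
$$\nu^{(h)}\in\mathcal M_0,\qquad uN(m\nu)\le N(\nu^{(h)})\le vN(m\nu). \tag{4}$$
For finite $\nu$, give the points of a Poisson process of intensity $m\nu$ independent marks with law $h/m$, and apply the contraction principle conditionally on points and marks. For general $\nu\in\mathcal M_0$, split $\nu$ into finite pieces and use (F4).

The next lemma is a standard kind of concentration estimate.

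**Lemma 3.** *If $\nu$ is finite and carried by $KB$, then $\operatorname{Var}\|X_\nu\|\le2\sigma^2(\nu)+8KN(\nu)$.*

*Proof.* Write $X=X_\nu=\sum y_j$, where $(y_j)$ is a Poisson process with intensity $\bar\nu=(\nu+D_{-1}\nu)/2$. The Poisson Poincaré inequality [LP, Theorem 18.7] gives
$$\operatorname{Var}\|X\|\le\mathbb E\int(\|X+y\|-\|X\|)^2\,\bar\nu(dy).$$
Let $f$ be a norming functional of $X$. Then $\|X\|-\|X+y\|\le|f(y)|$, so the negative increments contribute at most $\sigma^2(\nu)$. By the Mecke formula, the positive increments contribute
$$\mathbb E\sum_j(\|X\|-\|X-y_j\|)_+^2\le\mathbb E\sup_{\|f\|\le1}\sum_jf(y_j)^2.$$
Symmetrizing with an independent copy bounds the right side by
$$\sigma^2(\nu)+\mathbb E\sup_{\|f\|\le1}\Big|\sum_j\varepsilon_jf(y'_j)^2\Big|,$$
where $(y_j')$ has intensity $2\bar\nu$. The map $s\mapsto s^2$ is $2K$-Lipschitz on $[-K,K]$. By the comparison theorem [LT, Theorem 4.12], the last expectation is at most $4KN(2\nu)\le8KN(\nu)$. ∎

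## 3. Constructing copies of $\ell_p^d$

The next proof combines two known ideas. One is the use of approximate eigenvectors of dilations, from proofs of Krivine's theorem [K, R78, Le]. The other is Pisier's random embedding of $\ell_p^d$ for $p<2$ by concentration [P]. No $p$-stable laws exist for $p>2$. We use instead Poisson sums that satisfy the stability identity up to errors small compared with their norm.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.

**Lemma 4.** *Let $V_n$ be finite measures on $B$ with $\sup_n\sigma^2(V_n)<\infty$ and $N(V_n)\to\infty$. Put $\psi(s)=\lim_{\mathcal U}N(sV_n)/N(V_n)$. Suppose that*
$$\limsup_{s\to\infty}\frac{\log\psi(s)}{\log s}=\frac1p,\qquad1\le p<\infty.$$
*Then $\ell_p$ is finitely representable in $E$.*

*Proof.* For a finite measure $h$ on a bounded subset of $(0,\infty)$, put
$$\Phi(h)=\lim_{\mathcal U}N(V_n^{(h)})/N(V_n).$$
The functional $\Phi$ is increasing and subadditive. By (4), if $h$ has mass $m$ and is carried by $[u,v]$, then
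$$u\psi(m)\le\Phi(h)\le v\psi(m). \tag{5}$$
Moreover $\psi$ is increasing, $\psi(1)=1$, and $\psi(cs)\le\lceil c\rceil\psi(s)$.

*Step 1: almost homogeneous mixing measures.* Fix $0<r<p<r'$. By hypothesis, there are $\eta_j\in(0,1)$ with $\eta_j\to0$ and $\eta_j\psi(\eta_j^{-r'})\to\infty$. Define
$$k_j(u)=\min\big(u^{-r'},\,\eta_j^{r-r'}u^{-r}\big),\qquad\kappa_j(du)=k_j(u)\frac{du}u\quad(u>0).$$
Since $\psi(s)=o(s^{1/r})$, we can choose $\tau_j\in(0,\eta_j/e)$ with $\tau_j\psi(k_j(\tau_j))\le1$. Let $h_j=\kappa_j|_{[\tau_j,1]}$. The interval $[\eta_j/e,\eta_j]$ has $h_j$-mass at least $\eta_j^{-r'}$, so (5) gives
$$\Phi(h_j)\ge e^{-1}\eta_j\psi(\eta_j^{-r'})\to\infty. \tag{6}$$

For $0<c\le1$ we have $c^{r'}\kappa_j\le D_c\kappa_j\le c^r\kappa_j$. Hence
$$D_ch_j\le c^rh_j+\kappa_j|_{[c\tau_j,\tau_j]},\qquad c^{r'}h_j\le D_ch_j+\kappa_j|_{[c,1]}. \tag{7}$$
Put $L_c=c^{-r'}\log(1/c)$. The two error measures in (7) have masses at most $L_ck_j(\tau_j)$ and $L_c$, respectively. By (5) and the choice of $\tau_j$, the value of $\Phi$ on each is at most $\lceil L_c\rceil$, uniformly in $j$.

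*Step 2: expected norms.* Fix $d$. For $z\in\mathbb R^d$ put
$$h_{j,z}=\sum_{i:\,z_i\neq0}D_{|z_i|}h_j,\qquad|z|_j=\Phi(h_{j,z})/\Phi(h_j).$$
For fixed $j$, let $Z_{n,1},\dots,Z_{n,d}$ be independent copies of $X_{V_n^{(h_j)}}$. Then $\sum z_iZ_{n,i}$ has the law of $X_\nu$ with $\nu=V_n^{(h_{j,z})}$. Therefore
$$|z|_j=\lim_{\mathcal U}\frac{\mathbb E\|\sum_iz_iZ_{n,i}\|}{\Phi(h_j)N(V_n)}. \tag{8}$$
In particular, $|\cdot|_j$ is a seminorm bounded by $\|\cdot\|_1$.

If $\|z\|_r=1$, summing the first inequality in (7) over $c=|z_i|\ne0$ gives $\Phi(h_{j,z})\le\Phi(h_j)+O(1)$ as $j\to\infty$. If $\|z\|_{r'}=1$, summing the second gives $\Phi(h_j)\le\Phi(h_{j,z})+O(1)$. By (6) and homogeneity, every $z$ satisfies
$$\|z\|_{r'}\le\liminf_j|z|_j\le\limsup_j|z|_j\le\|z\|_r.$$
The seminorms are equicontinuous. Given $\varepsilon>0$, we can therefore choose $r,r'$ close to $p$, and then fix $j$, so that
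$$(1-\varepsilon)\|z\|_p\le|z|_j\le(1+\varepsilon)\|z\|_p\qquad(z\in\mathbb R^d).$$

*Step 3: a realization in $E$.* Fix $z$ and let $\nu_n=V_n^{(h_{j,z})}$. These measures are carried by $\|z\|_\infty B$. They satisfy $\sigma^2(\nu_n)=\sigma^2(V_n)\int u^2dh_{j,z}=O(1)$ and $N(\nu_n)=O(N(V_n))$. Lemma 3 gives
$$\operatorname{Var}\Big\|\sum_iz_iZ_{n,i}\Big\|=O(N(V_n))=o(N(V_n)^2).$$
By (8), the ratio $\|\sum z_iZ_{n,i}\|/(\Phi(h_j)N(V_n))$ tends to $|z|_j$ in probability along $\mathcal U$.

Take a finite $\varepsilon$-net of the unit sphere of $\ell_p^d$. For some $n$ and some outcome, this ratio lies in $[1-2\varepsilon,1+2\varepsilon]$ at every point of the net. The corresponding linear map $Q:\ell_p^d\to E$ satisfies $\|Q\|\le(1+2\varepsilon)/(1-\varepsilon)$, and $\|Qz\|\ge1-2\varepsilon-\varepsilon\|Q\|$ on the whole sphere. Since $d$ and $\varepsilon$ are arbitrary, the lemma follows. ∎

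## 4. The estimate across a gap

**Proposition 5.** *Let $2<a\le b<\infty$ and $[a,b]\cap S(E)=\emptyset$. For every $A\ge1$ there is $C$ with the following property. If $M$ is a finite measure on $B$, $\rho$ is a measure on $[1,\infty)$, and*
$$N(M)\le A,\qquad\int u^a\rho(du)\le A,\qquad\int_B\|y\|^bM^{(\rho)}(dy)\le A,$$
*then $N(M^{(\rho)}|_B)\le C$.*

*Proof.* We replace $M^{(\rho)}|_B$ by a measure $V$ with good scaling properties. For $t>0$ and $x\in B\setminus\{0\}$ put
$$w(t,x)=\int_{[1,1/\|x\|]}\min\big((u/t)^a,(u/t)^b\big)\rho(du),\qquad g(x)=\int_{[1,1/\|x\|]}(u\|x\|)^b\rho(du).$$
Then $\int g\,dM\le A$, and
$$w(t,x)\le At^{-a},\qquad w(t,x)\le(t\|x\|)^{-b}g(x), \tag{9}$$
$$c^bw(t,x)\le w(t/c,x)\le c^aw(t,x)\qquad(0<c\le1). \tag{10}$$
For a set $F$ of pairs $(t,x)$, let $W[F]$ be the image of $1_F\,w(t,x)\,t^{-1}dt\,M(dx)$ under $(t,x)\mapsto tx$. Define
$$V=W[\,e^{-1}\le t\le1/\|x\|\,].$$
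By (9), this is a finite measure on $B$.

*Size.* Let $h_0$ be the probability measure $ds/s$ on $[e^{-1},1]$. The integrand defining $w$ is at least $1$ when $u/e\le t\le u$. Thus $V\ge(M^{(\rho)}|_B)^{(h_0)}$, and (4) gives
$$N(V)\ge e^{-1}N(M^{(\rho)}|_B). \tag{11}$$

*Weak variance.* Let $\|f\|\le1$, $Z=f(X_M)$ and $s^2=\mathbb EZ^2=\int f^2dM$. Then $\mathbb E|Z|\le A$ and $\mathbb EZ^4=3s^4+\int f^4dM\le3s^4+s^2$. Hölder's inequality gives $s^6\le A^2(3s^4+s^2)$, so $s^2\le4A^2$. By (9) and $a>2$,
$$\sigma^2(V)\le4A^3\int_{1/e}^\infty t^{1-a}dt<\infty. \tag{12}$$

*Scaling.* Let $0<c\le1$. The measure $D_cV$ is obtained from the weight $w(t/c,x)$ on the region $c/e\le t\le c/\|x\|$. By (10),
$$c^{-a}D_cV\le V+W[\,c/e\le t<1/e\,],\qquad V\le c^{-b}D_cV+W[\,c<t\|x\|\le1\,].$$
By (9), the first error measure is at most $M^{(h)}$, where $h(dt)=At^{-a-1}dt$ on $[c/e,1/e]$. By (4), its $N$-value is bounded in terms of $A,a,c$. Again by (9), the second error measure has mass at most $A\int_c^1s^{-b-1}ds$. It is carried by $B$, so its $N$-value is at most that mass. Consequently, for some $K=K(A,a,b,c)$,
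$$cN(c^{-a}V)\le N(V)+K,\qquad N(V)\le cN(c^{-b}V)+K. \tag{13}$$

*Conclusion.* Suppose that no constant $C$ works. By (11) and (12), we obtain measures $V_n$ with $N(V_n)\to\infty$ and $\sup\sigma^2(V_n)<\infty$. Divide (13) by $N(V_n)$ and pass to the limit along $\mathcal U$. This gives
$$s^{1/b}\le\psi(s)\le s^{1/a}\qquad(s\ge1).$$
Lemma 4 now produces a point of $[a,b]\cap S(E)$, a contradiction. ∎

**Corollary 6.** *Let $a,b$ be as in Proposition 5. Let $M$ be a Lévy measure, and let $\rho$ be a measure on $[1,\infty)$ with $\int u^ad\rho<\infty$. If $\int\min(1,\|y\|^b)M^{(\rho)}(dy)<\infty$, then $M^{(\rho)}$ is a Lévy measure.*

*Proof.* The measure $M^{(\rho)}|_{B^c}$ is finite. Let $M_k=M|_{\{1/k<\|x\|\le1\}}$. The finite measures $M_k^{(\rho)}|_B$ increase to $M^{(\rho)}|_B$. Since $N(M_k)\le N(M|_B)$, Proposition 5 bounds their $N$-values uniformly. Apply (F1) and (F4) to their successive differences. ∎

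### Proof of Theorem 2

Let $a,b$ be as in Proposition 5. We first show that the conditions
$$\mathbb E\Big\|\sum\varepsilon_ix_i\Big\|\le1,\qquad\mathbb E|\xi_1|^a\le A,\qquad\sum_i\mathbb E\min\big(\|\xi_1x_i\|,\|\xi_1x_i\|^b\big)\le A \tag{14}$$
imply $\mathbb E\|\sum\xi_ix_i\|\le C(E,a,b,A)$.

We may assume that all $x_i\ne0$ and, by truncation, that $\xi_1$ is bounded. The first condition gives $\|x_i\|\le1$. Put $M=\sum\delta_{x_i}$. Then $X_M=\sum\zeta_ix_i$ with i.i.d. symmetrized Poisson variables $\zeta_i$, so $N(M)\le C(E)$ by (F1).

Let $\rho$ be the restriction to $(1,\infty)$ of the law of $|\xi_1|$. Proposition 5 bounds $N(M^{(\rho)}|_B)$, while
$$N(M^{(\rho)}|_{B^c})\le\int_{B^c}\|y\|\,M^{(\rho)}(dy)\le A.$$
Write $X_{M^{(\rho)}}=\sum_i\sum_{j\le P_i}\xi'_{ij}x_i$. Here the $P_i$ are Poisson variables of mean $1$, the $\xi'_{ij}$ are copies of $\xi_11_{\{|\xi_1|>1\}}$, and all are independent. Conditioning on $(\xi'_{i1})_i$ gives
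$$(1-e^{-1})\,\mathbb E\Big\|\sum_i\xi'_{i1}x_i\Big\|\le N(M^{(\rho)}).$$
The variables $\xi_i1_{\{|\xi_i|\le1\}}$ contribute at most $1$, by the contraction principle. This proves the claim.

For (2), normalize so that $\|\xi_1\|_a=1$ and the bracket on the right equals $1$. Then (14) holds with $A=1$.

If $2<p<\infty$ and $p\notin S(E)$, choose $2<a<p<b$ with $[a,b]\cap S(E)=\emptyset$. Then $\mathbb E|\theta_1|^a<\infty$, and $\mathbb E\min(s|\theta_1|,s^b|\theta_1|^b)\le Cs^p$ for $s>0$. Normalizing the bracket in (3) gives (14), and (3) follows.

For the converses, note that both inequalities pass to every $\ell_p^n$ when $\ell_p$ is finitely representable in $E$. Let $(x_i)$ be the unit vector basis of $\ell_p^n$.

In (2), let $|\xi_1|$ equal $1$ with probability $s$ and $0$ otherwise. If $a<p<b$, dividing by $n^{1/p}$ and letting $n\to\infty$ gives $s^{1/p}\le Cs^{1/a}$. This is false for small $s$.

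Inequality (3) would give $\mathbb E(n^{-1}\sum_{i\le n}|\theta_i|^p)^{1/p}\le2C$. Since $\mathbb E|\theta_1|^p=\infty$, this contradicts the strong law of large numbers and Fatou's lemma. ∎

## 5. Proof of Theorem 1(a)

We first record the Banach space form of Sato's criterion. It holds for all $E$ and $\lambda$.

**Lemma 7.** *The integral exists if and only if (G) and (D) hold and $M^{(\lambda)}$ is a Lévy measure. Its triple is then the one in Theorem 1(a).*

*Proof.* Suppose that the integral exists. Its law is infinitely divisible, so its characteristic functional has no zeros. Since
$$-\log|\mathbb Ee^{if(I_{u,v})}|\ge\tfrac12c_{u,v}\langle Rf,f\rangle,$$
condition (G) follows.

Let $X_n=X_{\nu_n}$ with $\nu_n=M^{(\lambda|_{(1/n,n]})}$. The symmetrization of $I_{1/n,n}$ has the law of $X_n+X_n'$, with $X'_n$ symmetric and independent of $X_n$. For a compact convex set $K$,
$$\mathbb P(X_n\notin K)\le2\,\mathbb P(X_n+X_n'\notin K).$$
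So $(X_n)$ is tight. By monotone convergence, any limit has characteristic functional $\exp\int(\cos f-1)dM^{(\lambda)}$. Thus $M^{(\lambda)}$ is a Lévy measure.

Now assume that (G) holds and that $M^{(\lambda)}$ is a Lévy measure. We claim that $I_{u,v}-\gamma_{u,v}$ converges in law to $[0,(\int t^2d\lambda)R,M^{(\lambda)}]$. The Gaussian factors converge. The compound Poisson factors coming from $B^c$ converge in total variation.

On $B$, the missing Lévy measure is $\nu_{u,v}=M^{(\lambda|_{(u,v]^c})}|_B$. A vector with law $[0,0,\nu_{u,v}]$ is centred, so by symmetrization its expected norm is at most $N(2\nu_{u,v})$. This tends to $0$ by (F4) and monotonicity, which proves the claim.

Therefore $I_{u,v}$ converges in law if and only if $\gamma_{u,v}$ converges. For the "only if" part, tightness makes the shifts relatively compact along every sequence $u_n\to0$, $v_n\to\infty$. Their limit point is unique, because no probability measure is invariant under a nonzero translation. ∎

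It remains to show that the tail test is valid when $S(E)\cap\Sigma(\lambda)=\emptyset$. Let $M$ be a Lévy measure satisfying (T). For any measure $\rho$ on $(0,\infty)$ and $b,T>0$,
$$\int\min\big(1,(t/T)^b\big)\rho(dt)=bT^{-b}\int_0^Ts^{b-1}\rho((s,\infty))\,ds. \tag{15}$$

Choose $\beta<b'<b<p_E$ and $t_0\le1$ such that $(P_{b'})$ holds on $(0,t_0]$. Let $\lambda_0,\lambda_1,\lambda_2$ be the restrictions of $\lambda$ to $(0,t_0]$, $(t_0,1]$ and $(1,\infty)$.

**The middle part.** By (4), $(M|_B)^{(\lambda_1)}$ is a Lévy measure, and $(M|_{B^c})^{(\lambda_1)}$ is finite. The same argument handles $\lambda_2$ if $\lambda$ has bounded support.

**The part near zero.** Let $M'$ and $M''$ be the restrictions of $M$ to $\{\|x\|\le1/t_0\}$ and to its complement.

For $T\le t_0$, formula (15) and $(P_{b'})$ give $\int\min(1,(t/T)^b)d\lambda_0\le C\Lambda(T)$. Take $T=1/\|x\|$ and integrate against $M''$. By (T) and (F2), $(M'')^{(\lambda_0)}$ is a Lévy measure.

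Let $q=\max(1,b)$. The space $E$ has type $q$ and $X_{M'}\in L^q$, so $N(nM')\le Cn^{1/q}$ for $n\in\mathbb N$. The restriction $\lambda_{0,k}$ of $\lambda$ to $(2^{-k-1}t_0,2^{-k}t_0]$ has mass at most $C2^{kb'}$. By (4),
$$N\big((M')^{(\lambda_{0,k})}\big)\le C2^{-k(1-b'/q)}.$$
This is summable over $k\ge0$. By (F4), $(M')^{(\lambda_0)}$ is a Lévy measure.

**The part near infinity, when $\alpha_+<\infty$.** Since $S(E)$ is closed, we can choose new exponents $b>b'>\alpha_+$ with $[\alpha_-,b]\cap S(E)=\emptyset$. We have
$$\int\min\big(1,(t/T)^b\big)\lambda_2(dt)\le C\Lambda(T)\qquad(T>0).$$
For $T\ge1$ this follows from (15) and $(P_{b'})$. For $T<1$ the left side is at most $\Lambda(1)\le\Lambda(T)$. Thus (T) gives $\int\min(1,\|y\|^b)dM^{(\lambda_2)}<\infty$.

If $b<2$, then $b<p_E$ by (F1), and (F2) applies. Otherwise $\alpha_->2$, because $2\in S(E)$. Choose $2<a<\alpha_-$ with $[a,b]\cap S(E)=\emptyset$ and apply Corollary 6.

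**The part near infinity, when $\alpha_+=\infty$.** Here $q_E<\alpha_-$. Choose $q_E<a<\alpha_-$. By (F2),
$$\int\min(1,\|y\|^a)\,dM^{(\lambda_2)}\le\int t^ad\lambda_2\int\min(1,\|x\|^a)\,dM<\infty.$$
Apply Corollary 6 with $b=a$.

In every case $M^{(\lambda)}$ is a Lévy measure. Lemma 7 completes the proof of (a). ∎

## 6. Proof of Theorem 1(b) and (c)

**Lemma 8.** *Let $0<p<\infty$ and $p\le\alpha_+$ (respectively $p\le\beta$). For every $A>0$ there is $L>1$ such that, for arbitrarily large (respectively small) $T$,*
$$\int_{(T/L,T]}(t/T)^p\lambda(dt)\ge A\Lambda(T). \tag{16}$$

*Proof.* Suppose that this fails for some $A$. Put $\delta=p/(1+A)$, and fix $L$ with $L^{\delta/2}\ge1+A$. The reverse of (16) holds for all large (small) $T$.

Let $g(t)=t^p\Lambda(t)$. For large (small) $s$ and $s\le T\le Ls$, integration by parts gives
$$F(T):=g(s)+p\int_s^Tg(t)\frac{dt}t=g(T)+\int_{(s,T]}t^p\lambda(dt)\le(1+A)g(T).$$
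Thus $TF'(T)\ge\delta F(T)$ almost everywhere, and $(1+A)g(Ls)\ge F(Ls)\ge L^\delta g(s)$. Hence $\Lambda(s)\le L^{p-\delta/2}\Lambda(Ls)$ for all large (small) $s$.

Iteration and the monotonicity of $\Lambda$ give $(P_{p-\delta/2})$ on $[1,\infty)$ (respectively on some $(0,t_0]$). This contradicts the assumption on $p$. ∎

### Reduction to finite blocks

Call a finitely supported finite measure $\nu$ a *block* if some finite measure $\omega\le\nu^{(\lambda)}|_B$ has $N(\omega)\ge1/7$. Define its *cost* to be
$$N(\nu|_B)+\nu(B^c)+\int\Lambda(1/\|x\|)\,\nu(dx).$$

Suppose that there are blocks $\nu_k$ of cost at most $2^{-k}$, with associated measures $\omega_k$. By (F4), $M=\sum\nu_k$ is a Lévy measure, and it satisfies (T). If $M^{(\lambda)}$ were a Lévy measure, so would be $\sum\omega_k$. Then (F4) would force $N(\omega_k)\to0$, which is false. So the tail test fails.

The symmetrization $\bar M=(M+D_{-1}M)/2$ has the same properties. The process with triple $[0,0,\bar M]$ has $\gamma_{u,v}=0$, and by Lemma 7 its integral does not exist. It therefore suffices to find blocks of arbitrarily small cost.

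### The blocks

Let $p\in S(E)$ and $n\in\mathbb N$. There are unit vectors $y_1,\dots,y_n$ with
$$\tfrac12\|z\|_p\le\mathbb E\Big\|\sum\varepsilon_iz_iy_i\Big\|\le2\|z\|_p\qquad(z\in\mathbb R^n). \tag{17}$$
For $p\ne2$ use finite representability. For $p=2$ take all $y_i$ equal and use Khintchine's inequality.

For $m,T>0$ and an interval $J\subset(0,T]$ bounded away from zero, put
$$\nu=\frac mn\sum_{i=1}^n\delta_{y_i/T},\qquad\omega=\nu^{(\lambda|_J)}\le\nu^{(\lambda)}|_B.$$
The last term in the cost of $\nu$ equals $m\Lambda(T)$. Also $X_\nu=T^{-1}\sum\zeta_iy_i$, where $\zeta_i$ is a sum of $P_i$ independent signs and the $P_i$ are independent Poisson variables of mean $m/n$.

We claim that, for $p<\infty$, the measure $\nu$ is a block whenever
$$\frac1m=\int_J(t/T)^p\lambda(dt),\qquad n\ge m\lambda(J). \tag{18}$$
Indeed, $X_\omega=\sum\zeta_i'y_i$, where the $\zeta'_i$ are i.i.d. symmetric compound Poisson variables. Their absolute jump sizes have intensity $(m/n)D_{1/T}(\lambda|_J)$. Let $\chi_i=|\zeta_i'|^p$ if $\zeta_i'$ has exactly one jump, and let $\chi_i=0$ otherwise. Then $0\le\chi_i\le1$ and
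$$\mathbb E\chi_i=n^{-1}e^{-m\lambda(J)/n}\ge1/(en).$$
Since $\|\zeta'\|_p\ge\min(1,\sum\chi_i)\ge1-\prod(1-\chi_i)$, inequality (17) gives
$$N(\omega)\ge\tfrac12(1-e^{-1/e})>\tfrac17.$$

In Cases 1–3 below, fix a large $A$, take $L$ and $T$ from Lemma 8, and define $m$ by (18). In each case $J\supset(T/L,T]$, so $m\Lambda(T)\le1/A$.

**Case 1: $p_E\le\beta$.** Take $p=p_E$, $J=(T/L,T]$ and any $n\ge m\lambda(J)$. Fix $t_1<1$ with $\Lambda(t_1)>0$, and choose $T\le t_1$. Then $\nu$ is carried by $B^c$ and has mass $m\le1/(A\Lambda(t_1))$. The cost is $O(1/A)$.

**Case 2: some finite $p\in S(E)$ satisfies $p\le\alpha_+$ and $\int_1^\infty t^pd\lambda=\infty$.** Take $T\ge L$, $J=(1,T]$ and $n=\lceil m\Lambda(1)\rceil$. Since $m/n\le1/\Lambda(1)$, we have $\mathbb EP_i^p\le Cm/n$ with $C=C(p,\lambda)$. By (17),
$$N(\nu)\le2T^{-1}(Cm)^{1/p}=2C^{1/p}\Big(\int_{(1,T]}t^p\lambda(dt)\Big)^{-1/p}.$$
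As $T\to\infty$, the cost is at most $1/A+o(1)$.

**Case 3: some $p\in S(E)$ satisfies $p\le\alpha_+<2$.** Take $J=(T/L,T]$ with $T$ large. Then $m\lambda(J)\le L^p$, so we may take $n=\lceil L^p\rceil$, independently of $T$. We have
$$N(\nu)\le T^{-1}\sum_i\mathbb E|\zeta_i|\le\frac{\sqrt{mn}}T\le\Big(\frac n{AT^2\Lambda(T)}\Big)^{1/2}.$$
Since $\alpha_+<2$, we have $T^2\Lambda(T)\to\infty$. Again the cost is at most $1/A+o(1)$.

**Case 4: $\infty\in S(E)$ and $\alpha_+=\infty$.** The ratio $\Lambda(T/2)/\Lambda(T)$ is unbounded as $T\to\infty$, since otherwise iteration would give some $(P_b)$. Take $p=\infty$, $J=(T/2,T]$, $m=1/\lambda(J)$ and $n\ge m^2$. Along a suitable sequence $T\to\infty$ we have $m\Lambda(T)\to0$.

The measure $\omega$ has mass $1$ and is carried by $\{1/2<\|y\|\le1\}$. The event of exactly one Poisson point gives $N(\omega)\ge1/(2e)>1/7$. Finally,
$$\mathbb E\max_iP_i\le1+\sum_i\mathbb EP_i(P_i-1)=1+m^2/n\le2,$$
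so $N(\nu)\le4/T$ by (17). The cost tends to $0$.

**These cases cover part (b).** Suppose that $S(E)\cap\Sigma(\lambda)\ne\emptyset$ and that Cases 1, 2 and 4 do not apply. Then $\beta<2$, the intersection is $\{\alpha_-\}$, and both $\alpha_-$ and $\int_1^\infty t^{\alpha_-}d\lambda$ are finite. If the pair is not borderline, then $\alpha_-<2$. Since $2\in S(E)$ is not in the intersection, also $\alpha_+<2$. So Case 3 applies. This proves (b). ∎

### Proof of (c)

Let $\lambda$ satisfy (1), and put $p=\alpha_-$.

Take $E_1=\ell_p$. Then $p_{E_1}=2$ and $q_{E_1}=p$, so the pair is borderline. The arguments for $\lambda_0$ and $\lambda_1$ in Section 5 used only $\beta<p_E$, and still apply.

By [Y] (see also [NR, Section 3]), a measure $\nu$ on $\ell_p$, $p\ge2$, is a Lévy measure if and only if
$$\int\min(1,\|x\|^p)\,d\nu<\infty\quad\text{and}\quad\sum_k\Big(\int_Bx_k^2\,d\nu\Big)^{p/2}<\infty.$$
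Passing from $M$ to $M^{(\lambda_2)}$ multiplies these two quantities by at most $\int t^pd\lambda_2$ and $(\int t^2d\lambda_2)^{p/2}$, respectively. Both factors are finite, so the tail test is valid.

To construct $E_2$, fix $k$ and take $L$ from Lemma 8 for the exponent $p\le\alpha_+$ and $A=2^{k+2}$. Choose $p<p_k\le p+1/k$ with $L^{p_k-p}\le2$. Then (16) holds for arbitrarily large $T$ with $p_k$ and $A/2$ in place of $p$ and $A$. Moreover $\int_1^\infty t^{p_k}d\lambda=\infty$. The computation of Case 2 therefore gives a block of cost at most $2^{-k}$ in $\ell_{p_k}^{n_k}$, for some $n_k$. Put
$$E_2=\Big(\bigoplus_k\ell_{p_k}^{n_k}\Big)_{\ell_p}.$$
This space contains all these blocks, so the tail test fails in it.

The space $E_2$ has type $2$ and contains $\ell_p$. It has cotype $q$ for every $q>p$: all but finitely many summands have cotype $q$ with a common constant, and the others are finite-dimensional. Hence $p\in S(E_2)\subset[2,p]$, and the pair is borderline. For $p=2$ we get $S(E_1)=S(E_2)=\{2\}$. ∎

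## 7. Applications

Parts (i) and (ii) below concern the two mixing measures in [J07], which lead to free infinitely divisible laws and to tempered stable laws.

**Corollary 9.**

(i) *For $\lambda(dt)=e^{-t}dt$, the integral exists for every Lévy process in $E$ if and only if $E$ has finite cotype.*

(ii) *Let $\lambda(dt)=t^{-1-\tau}e^{-t}dt$ with $0<\tau<2$. The equivalence*
$$M^{(\lambda)}\text{ is a Lévy measure}\iff\int_{B^c}\|x\|^\tau M(dx)<\infty$$
*holds for all Lévy measures $M$ if and only if $\tau<p_E$ and $q_E<\infty$.*

(iii) *Let $\lambda(dt)=t^{-1-p}1_{\{t>1\}}dt$ with $1\le p<\infty$ and $p\ne2$. The equivalence*
$$M^{(\lambda)}\text{ is a Lévy measure}\iff\int_B\|x\|^pM(dx)<\infty$$
*holds for all Lévy measures $M$ if and only if $\ell_p$ is not finitely representable in $E$.*

*Proof.* The sets $\Sigma(\lambda)$ are $\{0,\infty\}$, $[0,\tau]\cup\{\infty\}$ and $\{0,p\}$, respectively. None of the three measures satisfies (1), so parts (a) and (b) of Theorem 1 decide each case.

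In (iii), the displayed moment condition is (T). In (ii), it is the part of (T) over $B^c$. In (i) and (ii), the part of (T) over $B$ is automatic when $q_E<\infty$, by (F2). In (i), the part over $B^c$ and condition (G) always hold.

It remains to check (D) in (i). For every $a>0$,
$$\int t\|x\|\,|1_B(tx)-1_B(x)|\,e^{-t}dt\le C_a\min(1,\|x\|^a).$$
When $q_E<\infty$, (F2) shows that the drift integral converges absolutely. ∎
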